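\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Thomassen's Partition Conjecture Holds Asymptotically\\ Above Connectivity $n^{2/3}\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen conjectured in 1983 that the vertices of every $(k_1+k_2+1)$-connected graph can be split into a $k_1$-connected part and a $k_2$-connected part. For comparable $k_1$ and $k_2$, the known sufficient conditions exceed this bound by a constant factor.

We show that connectivity $(1+o(1))(k_1+k_2)$ suffices in an $n$-vertex graph whenever $k_1+k_2\ge n^{2/3}\log n$. The leading constant is best possible. More generally, a $K$-connected graph can be split into parts of any prescribed sizes $n_1,\dots,n_r$ so that the $i$-th part has connectivity at least $Kn_i/n-O((Kn)^{2/5}\sqrt{\log n})$. Every vertex of the graph also has at least this many neighbors in the $i$-th part. Such a partition can be found in expected polynomial time.
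\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a graph $G=(V,E)$ and positive integers $k_1,k_2$, we want to split $V$ into two sets that induce a $k_1$-connected subgraph and a $k_2$-connected subgraph.\footnote{Graphs are finite and simple, and connectivity means vertex connectivity. We write $n=|V|$.} Gy\H{o}ri asked whether this is always possible once the connectivity of $G$ exceeds some function of $k_1$ and $k_2$. Thomassen~\cite{Tho83} and, independently, Szegedy showed that it is. Thomassen conjectured that connectivity $k_1+k_2+1$ is enough, and the complete graph on $k_1+k_2+1$ vertices shows that no smaller value can work. The conjecture holds when $\min\{k_1,k_2\}\le 2$~\cite{Tho81}, and Stiebitz~\cite{Sti96} proved its analogue for minimum degree. For $k_1,k_2\ge3$, Hajnal~\cite{Haj83} showed that connectivity $4k_1+4k_2-13$ suffices. We know of no earlier bound with leading constant $1$ for comparable $k_1$ and $k_2$, even when both are small constant multiples of $n$.

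Both of the natural approaches lose a constant factor. The classical one splits the graph into two parts of large minimum degree, finds a highly connected subgraph in each part by a theorem of Mader~\cite{Mad72b}, and then distributes the remaining vertices. Better bounds for the middle step lower Hajnal's constant, but that step is inherently lossy. For example, join an independent set of size $\delta/2$ completely to several disjoint cliques of order $\delta/2+1$. This graph has minimum degree $\delta$, and none of its subgraphs has connectivity above $\delta/2+1$.

The second approach assigns the vertices to parts independently at random. Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK17} showed that keeping each vertex of a $K$-connected graph with probability $p$ leaves connectivity $\Omega(p^2K)$ with high probability, provided that $p^2K$ is at least a large multiple of $\log n$. The square is necessary: if two large cliques are joined by a matching of $K$ edges, only about $p^2K$ of those edges keep both ends. So for $k_1=k_2$, independent assignment needs at least about twice the conjectured connectivity. In contrast, Belgi and Nutov~\cite{BN26} recently showed that sampling \emph{edges} leaves connectivity $(1-o(1))pK$ when $pK\gg\log n$.

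Stronger forms of the problem prescribe more about the partition. The Gy\H{o}ri--Lov\'asz theorem~\cite{Gyo78,Lov77} prescribes the sizes of the parts, but only guarantees that they are connected. K\"uhn and Osthus~\cite{KO03} showed that connectivity $O(k^2)$ gives two $k$-connected parts such that every vertex of the first has $k$ neighbors in the second. In the range that we cover, sizes, neighborhoods and connectivity can all be controlled together, with only a lower-order loss.

\subsection{Our Results}

Our error term is
\[
\Delta=\Delta(K,n)=50\,(Kn)^{2/5}\sqrt{\ln n}.
\]
The first result concerns Thomassen's problem, with any number of parts.

\begin{theorem}\label{thm:first}
Let $G$ be a $K$-connected graph on $n$ vertices, and let $k_1,\dots,k_r$ be positive integers with
\[
K\ge k_1+\dots+k_r+r(\Delta+1).
\]
Then $V$ has a partition $V_1,\dots,V_r$ such that, for each $i$, the graph $G[V_i]$ is $k_i$-connected and every vertex of $G$ has at least $k_i$ neighbors in $V_i$.
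\end{theorem}

Observe that $\Delta/K=50\,(n^{2/3}\ln^{5/6}n/K)^{3/5}$. Hence, for every $\eps>0$, connectivity $(1+\eps)(k_1+k_2)$ suffices in Thomassen's problem once $k_1+k_2\ge C_\eps\, n^{2/3}\ln^{5/6}n$. Since $K<n$, it also follows that connectivity $k_1+k_2+O(n^{4/5}\sqrt{\log n})$ suffices for all $k_1$ and $k_2$.

Theorem~\ref{thm:first} follows from our second result, which shares out the connectivity in proportion to prescribed sizes.

\begin{theorem}\label{thm:second}
Let $G$ be a $K$-connected graph on $n$ vertices, and let $n_1,\dots,n_r$ be positive integers with sum $n$. Put $p_i=n_i/n$. Then $V$ has a partition $V_1,\dots,V_r$ such that, for each $i$,
\begin{enumerate}
\item $|V_i|=n_i$;
\item $G[V_i]$ is $(p_iK-\Delta)$-connected;
\item every vertex $v$ of $G$ has at least $p_i\deg(v)-\Delta$ neighbors in $V_i$.
\end{enumerate}
A Las Vegas algorithm finds such a partition in expected polynomial time.
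\end{theorem}

Complete graphs show that the main terms in both theorems are best possible. The error in Theorem~\ref{thm:second} must also depend on $n$. To see this, take $2K-1$ vertices, where $K\ge3$, and for each $K$-subset add a vertex adjacent to exactly that subset. The graph is $K$-connected, but in every partition into two parts, some vertex has all its neighbors in one part.

These results settle the asymptotic form of Thomassen's conjecture only in the stated range. They give nothing for $K\le n^{2/3}$, and they do not determine the exact connectivity needed.

\subsection{Our Techniques}

We color the vertices at random, one color for each part. The example of two cliques suggests how to avoid the factor $p^2$: give the two ends of each matching edge the same color. The difficulty is that a graph can have exponentially many sparse cuts. If we tie together the ends of a matching across each of them, the ties may force almost the whole graph to receive one color.

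Our main structural step shows that a single \emph{forest} of ties serves all sparse cuts. We maintain a spanning subgraph of connectivity slightly below $K$. Whenever a sparse cut has too few ties, we delete every edge across it that the subgraph can spare, and tie the ends of the remaining edges. Because the cut is sparse, no vertex loses many edges. Mader's theorem on cycles of critical edges~\cite{Mad72a} then implies that the ties contain no cycle. Each step adds many ties, so the process ends before the degrees have dropped too far. Cheriyan and Thurimella~\cite{CT00} used Mader's theorem in a related way, to bound the number of edges needed to make a graph of large minimum degree highly connected.

Removing a few vertices breaks the forest into small trees, which we call \emph{clusters}. We color the clusters independently. Across any cut, we find a fractional matching of size almost $K$ in which every edge either lies inside a cluster or has small weight. An edge of the first kind survives in a given color with probability $p$. An edge of the second kind survives with probability only $p^2$, but we can multiply its weight by $1/p$ while overloading its ends very little. The expected surviving matching therefore has size almost $pK$.

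It remains to handle all cuts together. We describe a separator of a color class by a small dominating set, each of whose vertices is labeled with its side. There are few enough descriptions for a union bound with Talagrand's inequality. Belgi and Nutov~\cite{BN26} also describe vertex cuts by small vertex sets, and use fractional matchings across cuts, in their analysis of edge sampling.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools that we cite and fixes the parameters. Section~\ref{sec:forest} constructs the forest and the clusters. Section~\ref{sec:coloring} gives the algorithm and proves both theorems. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Connectivity.}
For a positive integer $k$, a graph is \emph{$k$-connected} if it has more than $k$ vertices and remains connected after the deletion of any fewer than $k$ vertices. For real $x>0$, we use $x$-connected to mean $\lceil x\rceil$-connected. For $x\le0$, the condition is vacuous. We write $N(W)$ for the set of vertices of $G$ with at least one neighbor in $W$; this set may intersect $W$.

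A \emph{cut} of a graph is a partition $(A,S,B)$ of its vertex set in which $A$ and $B$ are nonempty. The edges between $A$ and $B$ \emph{cross} the cut. For a subgraph or edge set $H$, let $e_H(A,B)$ be the number of crossing edges in $H$. The following facts are standard. The first follows by applying Menger's theorem to a vertex of $A$ and a vertex of $B$.

\begin{fact}\label{fact:menger}
Every cut $(A,S,B)$ of a $k$-connected graph $H$ satisfies $|S|+e_H(A,B)\ge k$.
\end{fact}

\begin{fact}\label{fact:move}
Deleting $j$ vertices from a $k$-connected graph leaves a $(k-j)$-connected graph. Adding a vertex with at least $k$ neighbors to a $k$-connected graph gives a $k$-connected graph.
\end{fact}

An edge $e$ of a $k$-connected graph $H$ is \emph{$k$-critical} if $H-e$ is not $k$-connected. Such an edge belongs to every $k$-connected spanning subgraph of $H$, and it is $k$-critical there too.

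\begin{theorem}[Mader~\cite{Mad72a}]\label{thm:mader}
In a $k$-connected graph, every cycle consisting of $k$-critical edges contains a vertex of degree exactly $k$.
\end{theorem}

\paragraph{Matchings.}
For nonnegative edge weights $x$, let $x(v)$ be the total weight of the edges at $v$, and let $|x|$ be the total weight of all edges. We call $x$ a \emph{fractional matching} if $x(v)\le1$ for every $v$. A bipartite graph with a fractional matching $x$ has a matching with at least $|x|$ edges.

\paragraph{Concentration.}
We use Hoeffding's inequality and the following form of Talagrand's convex distance inequality.

\begin{theorem}[Hoeffding~\cite{Hoe63}]\label{thm:hoeffding}
Let $T$ be a sum of independent random variables, the $j$-th of which takes values in $[0,a_j]$. Then $\Pr[|T-\E T|\ge\tau]\le2\exp(-2\tau^2/\sum_j a_j^2)$ for every $\tau>0$.
\end{theorem}

\begin{theorem}[Talagrand~\cite{Tal95}]\label{thm:talagrand}
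Let $\mathcal A,\mathcal B$ be events in a finite product probability space, and let $\sigma,\tau>0$. Suppose that for every $\omega\in\mathcal B$ there are weights $\alpha_j\ge0$ with $\sum_j\alpha_j^2\le\sigma^2$ such that
\[
\sum_{j:\,\omega_j\ne\omega'_j}\alpha_j\ge\tau\qquad\text{for every }\omega'\in\mathcal A.
\]
Then $\Pr[\mathcal A]\Pr[\mathcal B]\le\exp(-\tau^2/(4\sigma^2))$.
\end{theorem}

\paragraph{Parameters.}
Fix a $K$-connected graph $G=(V,E)$. We first dispose of the case $K\le\Delta$ of Theorem~\ref{thm:second}, in which item~2 is vacuous. Here item~3 is to be read with $\deg(v)$ replaced by $K$, which makes it vacuous as well, so any partition with the prescribed sizes will do. We claim the bound in terms of $\deg(v)$ only when $K>\Delta$.

From now on, assume that $K>\Delta$. Then $n>K>50$ and $K^{3/5}\ge50\,n^{2/5}$. Fix an integer $D$ with $\Delta/50\le D\le\Delta/25$, and set
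\[
b=\lceil n/D\rceil,\qquad d=\lfloor D/b\rfloor,\qquad \eta=\sqrt{b/d},\qquad \kappa=K-D-1.
\]
The number $D$ is our unit of error, $b$ bounds the size of a cluster, and $d$ is the degree threshold for sparse cuts.

\begin{fact}\label{fact:parameters}
We have $K>25D$, $25\le b\le2n/D$, and $d\ge1$. Moreover,
\[
D^3\ge2500\,n^2\ln n,\qquad D^4\ge n^2K\ln^2n,\qquad \eta K\le3D.
\]
In particular, $\eta<1$.
\end{fact}

\begin{proof}
The bounds on $K$ and $b$ follow from $25D\le\Delta<K<n$. The first two displayed bounds follow from $D\ge(Kn)^{2/5}\sqrt{\ln n}$ and $K^{3/5}\ge50\,n^{2/5}$. The first of them gives $D/b\ge D^2/(2n)\ge1$, so $d\ge1$ and $d\ge D/(2b)$. Hence $\eta^2\le2b^2/D\le8n^2/D^3$. Since $D^5\ge(Kn)^2$, we get $\eta^2K^2\le8D^2$.
\end{proof}

\section{A Forest for the Sparse Cuts}
\label{sec:forest}

This section constructs the forest of ties and the clusters. The construction is deterministic.

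\subsection{The Repair Step}

We maintain a $\kappa$-connected spanning subgraph $H$ of $G$ and a set $F$ of $\kappa$-critical edges of $H$. Initially, $H=G$ and $F=\emptyset$.

\begin{define}[sparse and deficient cuts]
A cut $(A,S,B)$ of $G$ is \emph{sparse} if every vertex is incident to at most $d$ crossing edges of $G$. It is \emph{deficient} if it is sparse and
\[
|S|+e_F(A,B)<K-2D.
\]
\end{define}

To \emph{repair} a deficient cut, go through the crossing edges of $H$ in any order. Delete an edge from $H$ if $H$ remains $\kappa$-connected without it. Otherwise, add the edge to $F$.

A repair keeps $H$ $\kappa$-connected. Every edge added to $F$ is $\kappa$-critical at that moment, so it is never deleted and stays $\kappa$-critical. Thus $H$ only shrinks and $F$ only grows.

\begin{lemma}\label{lem:forest}
Every sequence of repairs has length less than $b$, and $F$ is a forest throughout.
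\end{lemma}

\begin{proof}
Before the repair of $(A,S,B)$, we have $|S|+e_F(A,B)\le K-2D-1=\kappa-D$. After it, every crossing edge of $H$ lies in $F$, so $|S|+e_F(A,B)\ge\kappa$ by Fact~\ref{fact:menger}. Each repair therefore adds at least $D$ edges to $F$.

The repaired cut is sparse, so each vertex loses at most $d$ edges of $H$. After $j\le b$ repairs, the minimum degree of $H$ is at least
\[
K-jd\ge K-bd\ge K-D>\kappa.
\]
By Theorem~\ref{thm:mader}, $F$ is then a forest. This gives $jD\le|F|\le n-1$, and so $j<b$.
\end{proof}

\subsection{Clusters}

We regard $F$ as a forest on the vertex set $V$.

\begin{lemma}\label{lem:clusters}
We can find in polynomial time a set $Z$ of at most $D$ vertices such that every component of $F-Z$ has at most $b$ vertices.
\end{lemma}

\begin{proof}
Root each tree of $F$. While some remaining tree has more than $b$ vertices, choose a lowest vertex whose subtree has more than $b$ vertices. Put this vertex in $Z$ and discard its subtree. The subtree of each of its children has at most $b$ vertices. Every step discards more than $b$ vertices, so $|Z|\le n/b\le D$.
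\end{proof}

The \emph{clusters} are the vertex sets of the components of $F-Z$, together with the singletons $\{z\}$ for $z\in Z$. They partition $V$, and each has at most $b$ vertices. An edge of $G$ is \emph{internal} if its ends lie in the same cluster, and \emph{external} otherwise. In particular, every edge of $F$ with no end in $Z$ is internal.

\section{Random Coloring of Clusters}
\label{sec:coloring}

We now prove Theorem~\ref{thm:second} and deduce Theorem~\ref{thm:first}. The algorithm repeatedly colors the clusters at random. We show that, with probability at least $1/2$, a coloring either gives the desired partition or exposes a deficient cut.

\subsection{Algorithm Description}

\paragraph{Covers.}
It is convenient to describe a cut by two overlapping sets.

\begin{define}[covers and links]
A \emph{cover} is a pair $(X,Y)$ of vertex sets with $X\cup Y=V$ and $|X|,|Y|\ge K$. Its \emph{crossing graph} is the bipartite graph formed by the edges of $G$ between $X\setminus Y$ and $Y\setminus X$. A \emph{link} is a vertex of $X\cap Y$ or an edge of the crossing graph. For $U\subseteq V$, let $\nu_U(X,Y)$ be the largest number of pairwise vertex-disjoint links that have all their vertices in $U$.
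\end{define}

\begin{define}[wide and short covers]
The \emph{width} of a cover is the maximum of $|X\cap Y|+|x|$ over all fractional matchings $x$ of its crossing graph with $x_e\le1/d$ for every external edge $e$. The cover is \emph{wide} if its width is at least $K-3D$. It is \emph{short} if $X=N(A_0)$ and $Y=N(B_0)$ for disjoint sets $A_0,B_0$ with $|A_0|+|B_0|\le2b\ln n$.
\end{define}

Width depends on the current clusters, but not on their colors. The algorithm uses two deterministic lemmas, which we prove in Section~\ref{sec:covers}.

\begin{lemma}\label{lem:short}
Let $U\subseteq V$, and let $(A,S,B)$ be a cut of $G[U]$ with no crossing edge. Suppose that every vertex of $G$ has at least $|S|+D$ neighbors in $U$. Then we can find in polynomial time a short cover $(X,Y)$ with $\nu_U(X,Y)\le|S|$.
\end{lemma}

\begin{lemma}\label{lem:narrow}
We can decide in polynomial time whether a given cover is wide. If it is not, we can find a deficient cut in polynomial time.
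\end{lemma}

\paragraph{The main loop.}
Starting with $H=G$ and $F=\emptyset$, repeat the following steps.
\begin{enumerate}
\item Compute the clusters of the current forest. Give each cluster color $i$ with probability $p_i$, independently of the other clusters. Let $U_i$ be the set of vertices of color $i$.
\item Check that, for every color $i$ and vertex $v$,
\begin{equation}\label{eq:balanced}
\bigl||U_i|-n_i\bigr|\le D
\qquad\text{and}\qquad
|N(\{v\})\cap U_i|\ge p_i\deg(v)-D.
\end{equation}
If this fails, begin the next iteration.
\item If $G[U_i]$ is $(p_iK-22D)$-connected for every $i$, move surplus vertices from the classes with $|U_i|>n_i$ to those with $|U_i|<n_i$ until all sizes are correct. Output the resulting partition and stop.
\item Otherwise, find a color $i$ and a cut $(A,S,B)$ of $G[U_i]$ with no crossing edge and with $|S|<p_iK-22D$. Apply Lemma~\ref{lem:short} to obtain a short cover. If this cover is not wide, find a deficient cut by Lemma~\ref{lem:narrow} and repair it.
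\end{enumerate}

\subsection{Correctness}

We first check that Step~4 is well defined. Suppose that $G[U_i]$ is not $k$-connected, where $k=p_iK-22D$. Then $k>0$, and \eqref{eq:balanced} gives $|U_i|\ge p_iK-D>\lceil k\rceil$. Hence some set $S$ with $|S|<k$ disconnects $G[U_i]$. By \eqref{eq:balanced}, every vertex has at least $p_iK-D\ge|S|+D$ neighbors in $U_i$, so Lemma~\ref{lem:short} applies.

\begin{lemma}\label{lem:correct}
Every partition that the algorithm outputs has the three properties in Theorem~\ref{thm:second}.
\end{lemma}

\begin{proof}
The sizes are correct by construction. In Step~3, each class either loses at most $D$ vertices or only gains vertices. A vertex that joins class $i$ has at least $p_iK-D$ neighbors in $U_i$. By Fact~\ref{fact:move}, the final part $V_i$ induces a $(p_iK-23D)$-connected graph in either case. By \eqref{eq:balanced}, every vertex $v$ has at least $p_i\deg(v)-2D$ neighbors in $V_i$. Finally, $23D\le\Delta$.
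\end{proof}

\subsection{Running Time}

The bound on the number of iterations rests on the following estimate, proved in Section~\ref{sec:survival}.

\begin{lemma}\label{lem:tail}
Let $(X,Y)$ be a wide cover, and let $0<p\le1$. Form $U$ by including each cluster independently with probability $p$. Then
\[
\Pr[\nu_U(X,Y)\le pK-22D]\le n\exp(-6b\ln^2n).
\]
\end{lemma}

\begin{lemma}\label{lem:progress}
Conditioned on any history, an iteration outputs a partition or performs a repair with probability at least $1/2$.
\end{lemma}

\begin{proof}
The history determines the clusters. For a fixed set $Q\subseteq V$ and color $i$, the quantity $|Q\cap U_i|$ is a sum of independent terms, one for each cluster $L$. The term of $L$ lies in $[0,|Q\cap L|]$, and $\sum_L|Q\cap L|^2\le bn$. Theorem~\ref{thm:hoeffding} and Fact~\ref{fact:parameters} give
\[
\Pr\Bigl[\bigl||Q\cap U_i|-p_i|Q|\bigr|>D\Bigr]
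\le2\exp\Bigl(-\frac{2D^2}{bn}\Bigr)
\le2\exp\Bigl(-\frac{D^3}{n^2}\Bigr)\le2n^{-2500}.
\]
Apply this to $Q=V$ and to the $n$ neighborhoods, for each of the $r\le n$ colors. It follows that \eqref{eq:balanced} fails with probability at most $1/4$.

There are at most $(2n+1)^{2b\ln n}\le\exp(4b\ln^2n)$ short covers. By Lemma~\ref{lem:tail} and a union bound, the statement
\begin{equation}\label{eq:all-covers}
\nu_{U_i}(X,Y)>p_iK-22D\quad\text{for every color $i$ and every short, wide cover $(X,Y)$}
\end{equation}
fails with probability at most $n^2\exp(-2b\ln^2n)\le1/4$.

Suppose that \eqref{eq:balanced} and \eqref{eq:all-covers} both hold and that the algorithm does not stop in Step~3. The short cover found in Step~4 satisfies $\nu_{U_i}(X,Y)\le|S|<p_iK-22D$. By \eqref{eq:all-covers}, it is not wide, so the algorithm performs a repair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
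There are fewer than $b$ repairs by Lemma~\ref{lem:forest}. By Lemma~\ref{lem:progress}, the expected number of iterations is at most $2b$. Each iteration takes polynomial time, since connectivity tests and minimum vertex cuts reduce to maximum flow. The output is correct by Lemma~\ref{lem:correct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The hypothesis implies $K>\Delta$. Since $n/K\ge1$,
\[
\sum_{i=1}^r\Bigl\lceil\frac{(k_i+\Delta)n}{K}\Bigr\rceil
\le\frac nK\sum_{i=1}^r(k_i+\Delta+1)\le n.
\]
We can therefore choose positive integers $n_i\ge(k_i+\Delta)n/K$ with sum $n$. These satisfy $p_iK-\Delta\ge k_i$. Apply Theorem~\ref{thm:second}, noting that every degree in $G$ is at least $K$.
\end{proof}

\subsection{From Separators to Deficient Cuts}
\label{sec:covers}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Every vertex of $G$ has at least $D$ neighbors in $A\cup B$. By averaging, for each $Q\subseteq V$, some vertex of $A\cup B$ is adjacent to at least $D|Q|/n\ge|Q|/b$ vertices of $Q$. Choose vertices of $A\cup B$ greedily, each time taking $Q$ to be the set of vertices with no chosen neighbor. Since $n(1-1/b)^{b\ln n}<1$, this produces a set $W\subseteq A\cup B$ with $N(W)=V$ and $|W|\le\lceil b\ln n\rceil$.

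Add one vertex of $A$ and one vertex of $B$ to $W$. Then $|W|\le\lceil b\ln n\rceil+2\le2b\ln n$. Set
\[
X=N(W\cap A),\qquad Y=N(W\cap B).
\]
These sets have union $V$. Each contains the neighborhood of a vertex, so each has size at least $K$. Thus $(X,Y)$ is a short cover.

There is no edge between $A$ and $B$, so $X\cap U\subseteq A\cup S$ and $Y\cap U\subseteq B\cup S$. Consequently, every vertex of $X\cap Y\cap U$ lies in $S$. Every edge between $X\cap U$ and $Y\cap U$ also has an end in $S$. Hence $S$ meets every link contained in $U$, and $\nu_U(X,Y)\le|S|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
Give internal edges capacity $1$ and external edges capacity $1/d$. For disjoint sets $P,Q$, let $c(P,Q)$ be the total capacity of the edges between them. Direct the crossing graph from $X'=X\setminus Y$ to $Y'=Y\setminus X$. Add arcs of capacity $1$ from a source to each vertex of $X'$, and from each vertex of $Y'$ to a sink. The width of the cover equals $|X\cap Y|$ plus the maximum flow value, so it can be computed in polynomial time.

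Suppose that the width is less than $K-3D$. Take a minimum cut in the network, and let $T$ be the set of vertices whose source or sink arc is cut. Then
\[
|X\cap Y|+|T|+c(X'\setminus T,\,Y'\setminus T)<K-3D.
\]
Put $S=(X\cap Y)\cup T\cup Z$. Since $|Z|\le D$,
\begin{equation}\label{eq:cut-value}
|S|+c(X\setminus S,\,Y\setminus S)<K-2D.
\end{equation}
While some vertex is incident to more than $d$ edges between $X\setminus S$ and $Y\setminus S$, add it to $S$. This increases $|S|$ by $1$ and removes edges of total capacity more than $1$, so \eqref{eq:cut-value} continues to hold.

At the end, let $A=X\setminus S$ and $B=Y\setminus S$. Both sets are nonempty, because $|S|<K\le|X|,|Y|$. Hence $(A,S,B)$ is a sparse cut of $G$. Since $Z\subseteq S$, every crossing edge in $F$ is internal and has capacity $1$. By \eqref{eq:cut-value}, we have $|S|+e_F(A,B)<K-2D$, so the cut is deficient.
\end{proof}

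\subsection{Survival of a Wide Cover}
\label{sec:survival}

It remains to prove Lemma~\ref{lem:tail}. Fix a wide cover $(X,Y)$, let $U$ be the random set in that lemma, and write $\nu=\nu_U(X,Y)$. We begin with the expectation.

\begin{lemma}\label{lem:mean}
$\E[\nu]\ge pK-7.5D$.
\end{lemma}

\begin{proof}
Take a fractional matching $x$ that attains the width. If $|x|>K$, scale it down so that $|x|=K$. In either case,
\[
|x|\le K,\qquad |X\cap Y|+|x|\ge K-3D.
\]
Define random weights on the crossing graph by
\[
y_e=
\begin{cases}
(1-\eta)\,x_e&\text{if $e$ is internal and both ends lie in $U$},\\
(1-\eta)\,x_e/p&\text{if $e$ is external and both ends lie in $U$},\\
0&\text{otherwise}.
\end{cases}
\]
An internal edge has both ends in $U$ with probability $p$, and an external edge does so with probability $p^2$. Therefore $\E|y|=(1-\eta)p|x|$.

We next bound the overload $(y(v)-1)_+$ at a vertex $v$, where $z_+=\max\{z,0\}$. It is zero if $v\notin U$, so condition on $v\in U$. The weights of the internal edges at $v$ are now fixed. For each cluster $L$ not containing $v$, let $x(v,L)$ be the total $x$-weight of the edges from $v$ to $L$. There are at most $b$ such edges, and all are external. Hence $x(v,L)\le b/d=\eta^2$.

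These clusters are still included independently with probability $p$. Thus $y(v)$ has conditional mean $(1-\eta)x(v)\le1-\eta$, and its conditional variance is at most
\[
\sum_{L\not\ni v}\frac{x(v,L)^2}{p}\le\frac{\eta^2x(v)}{p}.
\]
The inequality $(z-\eta)_+\le z^2/(4\eta)$ holds for all real $z$. Apply it to the deviation of $y(v)$ from its conditional mean, and then remove the conditioning. This gives
\[
\E[(y(v)-1)_+]\le p\cdot\frac1{4\eta}\cdot\frac{\eta^2x(v)}p=\frac{\eta\,x(v)}4.
\]
The expected total overload is therefore at most $\eta|x|/2$.

Decreasing the weights at overloaded vertices turns $y$ into a fractional matching, and costs at most the total overload. The result is supported on edges of the bipartite crossing graph with both ends in $U$, so these edges contain a matching at least as large. Its edges are disjoint from the vertices of $X\cap Y\cap U$, which are also links. Hence
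\begin{align*}
\E[\nu]&\ge p|X\cap Y|+(1-\eta)p|x|-\tfrac12\eta|x|\\
&\ge p(K-3D)-\tfrac32\eta K\ \ge\ pK-7.5D,
\end{align*}
where the last step uses $\eta K\le3D$ from Fact~\ref{fact:parameters}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $k=pK-8D$. If $k\le0$, the event in the lemma is empty, so assume that $k>0$. Consider the product space with one coordinate for each cluster, and the events
\[
\mathcal A=\{\nu\le k-14D\},\qquad\mathcal B=\{\nu\ge k\}.
\]
Since $\nu\le n$, we have $\E[\nu]\le k+n\Pr[\mathcal B]$. Lemma~\ref{lem:mean} then gives $\Pr[\mathcal B]\ge D/(2n)\ge1/n$.

For an outcome $\omega\in\mathcal B$, choose exactly $\lceil k\rceil\le K$ disjoint links contained in $U$. Let $\alpha_L$ be the number of chosen links that meet the cluster $L$. The links are disjoint, so $\alpha_L\le b$. Each link meets at most two clusters, so $\sum_L\alpha_L\le2K$. Thus $\sum_L\alpha_L^2\le2bK$.

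In an outcome $\omega'\in\mathcal A$, at least $14D$ of the chosen links are no longer contained in $U$. Each of them meets a cluster on which $\omega$ and $\omega'$ differ. The sum of $\alpha_L$ over those clusters is therefore at least $14D$. By Theorem~\ref{thm:talagrand},
\[
\Pr[\mathcal A]\le n\exp\Bigl(-\frac{(14D)^2}{8bK}\Bigr).
\]
Finally, Fact~\ref{fact:parameters} gives $b^2\le4n^2/D^2$ and $D^4\ge n^2K\ln^2n$, so
\[
\frac{(14D)^2}{8bK}=b\cdot\frac{49D^2}{2b^2K}\ge b\cdot\frac{49D^4}{8n^2K}\ge6b\ln^2n.\qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

When $K\ge n^{2/3}\log n$, the connectivity of a $K$-connected graph can be divided among vertex-disjoint parts in any proportions, with a loss of $o(K)$ for each part. This gives the leading constant in Thomassen's conjecture throughout that range.

The exponent $2/3$ has two sources in the proof. The cluster size $b\approx n/D$ must be small compared with the degree threshold $d\approx D^2/n$. The concentration available with clusters of this size must also overcome the number of short covers. It remains open whether the leading constant $1$ is correct for much smaller $K$, for example whenever $K\gg\log n$. We also do not know the true order of the error in Theorem~\ref{thm:second}, even when $K$ is proportional to $n$.

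\end{document}
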